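\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def \E {{\mathbb E}}
\def \P {{\mathbb P}}
\def \bP {{\mathbf P}}
\def \bE {{\mathbf E}}
\def \RR {{\mathbb R}}
\def \ZZ {{\mathbb Z}}
\def \eps {\varepsilon}
\def \cL {{\mathcal L}}
\def \cG {{\mathcal G}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\title[On slowdown without neutral sites]{On slowdown of random walks in random environment without neutral sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walk in random environment; marginal nestling; slowdown; principal eigenvalue; Lifshitz tail; regular variation.}
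\subjclass[2020]{Primary 60K37; Secondary 60F10}

\begin{document}
\begin{abstract}
We study the probability that a random walk in an i.i.d. environment on $\ZZ^d$ moves slower than its typical speed, when the local drift in a fixed direction is positive but can be arbitrarily small. The known results for marginally nestling walks require an atom at zero drift. We treat the case with no such atom. For $d=1$ we find the exact logarithmic asymptotics, annealed and quenched, with no regularity assumption on the law of the drift. For $d\geq2$ we find the order of both logarithms whenever the drift dominates the deviation from the simple random walk. We also find the exact constants if the drift is parallel to an axis and the logarithm of its distribution function varies regularly at zero.
\end{abstract}

\maketitle

\section{Introduction}
We consider a nearest neighbour random walk $(X_n)_{n\geq0}$ in a random environment on $\ZZ^d$, $d\geq1$. The environment $\omega$ consists of i.i.d. probability vectors $(\omega(x,e))_{|e|=1}$, $x\in\ZZ^d$, and its law is $\bP$. Given $\omega$, the walk jumps from $x$ to $x+e$ with probability $\omega(x,e)$. We write $P^x_\omega$ for the \emph{quenched} law of the walk started at $x$ and $\P=\bP\otimes P^0_\omega$ for the \emph{annealed} law. Let
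$$Y_n=X_n\cdot e_1,\qquad b_x=\omega(x,e_1)-\omega(x,-e_1),\qquad H(s)=-\log\bP(b_0\leq s).$$
Throughout the paper we assume that, for some constants $\kappa>0$ and $C_0\geq1/2$,
\begin{align}\label{cone}
\omega(x,e)\geq\kappa\qquad\mbox{and}\qquad \Big|\omega(x,e)-\frac1{2d}\Big|\leq C_0\,b_x\qquad\mbox{for all }x,e,
\end{align}
and that
\begin{align}\label{noatom}
H(s)<\infty\quad\mbox{for all }s>0,\qquad\qquad H(0+)=\infty.
\end{align}
For $d=1$ the second part of \eqref{cone} just says that $\omega(x,1)\geq1/2$. In any dimension it is satisfied by \emph{axial} environments, that is, those with $b_x\geq0$ and
\begin{align}\label{axial}
\omega(x,\pm e_1)=\frac1{2d}\pm\frac{b_x}2,\qquad\omega(x,\pm e_j)=\frac1{2d}\quad(j\geq2).
\end{align}
The first part of \eqref{noatom} makes the walk \emph{marginally nestling}: zero lies on the boundary of the convex hull of the support of the local drift. The second part says that there are no \emph{neutral} sites, i.e. sites with $b_x=0$.

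Under these assumptions $Y_n/n$ converges a.s. to a constant $v>0$. We fix $u\in(0,v)$, put
$$t_n=\Big(1-\frac uv\Big)n,$$
and study the \emph{slowdown} event $\{Y_n\leq un\}$. Its probability decays more slowly than any exponential, so the large deviation principles of \cite{GdH94,Var03} do not describe it.

The problem is well understood when neutral sites are present. For $d=1$ and $p=\bP(b_0=0)\in(0,1)$, the annealed order $n^{1/3}$ was found by Dembo, Peres and Zeitouni \cite{DPZ96} and the quenched order $n/(\log n)^2$ by Gantert and Zeitouni \cite{GZ98}. The constants are due to Pisztora, Povel and Zeitouni \cite{PPZ99} and to Pisztora and Povel \cite{PP99}:
\begin{align}\label{PPZ}
-\log\P(Y_n\leq un)\sim\frac32\Big|\frac{\pi\log p}2\Big|^{2/3}t_n^{1/3},\qquad
-\log P^0_\omega(Y_n\leq un)\sim\frac{(\pi\log p)^2}8\frac{t_n}{(\log n)^2}.
\end{align}
For $d\geq2$, Sznitman \cite{Szn99,Szn00} treated environments in which each site is either neutral or has a drift bounded from below. He obtained the orders $n^{d/(d+2)}$ and $n/(\log n)^{2/d}$. In all these results the walk is delayed in a large pocket of neutral sites.

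This leaves out, for instance, all marginally nestling laws on $\ZZ$ that have a density. It has long been expected that the scale changes when the atom is removed; see \cite[Remark 1, p.~179]{GZ98} and the remark after Theorem 3.1 in \cite{GP11}. A simple strategy indicates how. With probability $\exp(-L^dH(1/L))$ all drifts in a given cube of side $L$ are at most $1/L$. The walk then stays in this cube for $n$ steps with probability $\exp(-O(n/L^2))$. This suggests the annealed order
\begin{align}\label{naive}
\inf_{L}\Big\{\frac n{L^2}+L^dH(1/L)\Big\}.
\end{align}
However, a drift of order $1/L$ is felt on the scale $L$. It cannot be neglected inside the trap, and one may expect the best trap to have a drift which varies from place to place. We are thus led to ask:
\begin{enumerate}
\item what replaces \eqref{PPZ} for a one-dimensional law with no atom at zero drift?
\item is \eqref{naive} the true order in every dimension, and what is the constant?
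\end{enumerate}
Our answers are expressed through a single function $J$, which is the cost of a trap with escape rate $\lambda$. They take the form
\begin{align}
-\log\P(Y_n\leq un)&\sim\inf_{\lambda>0}\{\lambda t_n+J(\lambda)\},\label{annealed}\\
-\log P^0_\omega(Y_n\leq un)&\sim t_n\sup\{\lambda>0\colon J(\lambda)\geq d\log n\}\qquad\bP\mbox{-a.s.}\label{quenched}
\end{align}

\begin{example}
Let $d=1$ and let $\omega(0,1)$ be uniform on $[1/2,3/4]$. Theorem \ref{thm1} and Remark \ref{remRV} give
$$-\log\P(Y_n\leq un)\sim\frac32\Big(\frac\pi6\log n\Big)^{2/3}t_n^{1/3},\qquad
-\log P^0_\omega(Y_n\leq un)\sim\frac{\pi^2}8\Big(\frac{\log\log n}{\log n}\Big)^2t_n.$$
Now let $d$ be arbitrary and $H(s)\sim s^{-\gamma}$ as $s\downarrow0$, with $\gamma>0$. By Theorem \ref{thmOrder} the annealed and quenched orders are
$$n^{(d+\gamma)/(d+\gamma+2)}\qquad\mbox{and}\qquad n/(\log n)^{2/(d+\gamma)}.$$
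So every annealed exponent in $(d/(d+2),1)$ occurs. In particular, the order $n^{d/(d+2)}$, which is sometimes quoted for all marginally nestling walks (e.g. in \cite[Section 1.2]{Ber12}), does need neutral sites.
\end{example}

Let us mention two related models in which the tail of the disorder sets the scale in a similar way: the parabolic Anderson model with a bounded potential \cite{BK01}, and uniformly biased walks with random holding times \cite{DFK18}. In our case the disorder enters through a first order term, and for $d\geq2$ the walk is not reversible. We therefore work with sub- and supersolutions rather than quadratic forms.

The sections of the paper have the following content.
\begin{description}
\item[Section \ref{secPre}: Preliminaries] We collect facts on principal eigenvalues and regeneration times. Proposition \ref{transfer} reduces \eqref{annealed} and \eqref{quenched} to two estimates on the environment.
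\item[Section \ref{secOne}: Dimension one] We prove \eqref{annealed} and \eqref{quenched} for every law satisfying \eqref{cone} and \eqref{noatom}, with
$$J(\lambda)=\int_0^{\pi/2}\inf_{\beta>0}\frac{H(\beta)}{(\sqrt{2\lambda}-\beta\sin2\theta)_+}\,\dd\theta$$
(Theorem \ref{thm1}). Together with \eqref{PPZ}, this settles the slowdown problem for all uniformly elliptic, marginally nestling i.i.d. walks on $\ZZ$.
\item[Section \ref{secHigh}: Arbitrary dimension] For every law satisfying \eqref{cone} and \eqref{noatom} we prove both formulas up to constant factors, with $J(\lambda)=\lambda^{-d/2}H(\sqrt\lambda)$ (Theorem \ref{thmOrder}). This confirms \eqref{naive}. For axial environments with regularly varying $H$ we prove them exactly, with $J(\lambda)=\chi\lambda^{-d/2}H(\sqrt\lambda)$ and a variational constant $\chi$ (Theorem \ref{thmExact}). We do not identify the constants for other environments in $d\geq2$.
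\item[Sections \ref{secLower} and \ref{secUpper}: Lower and upper bound] These contain the two halves of the proof of Proposition \ref{transfer}.
\item[Section \ref{secProofs}: Proofs of auxiliary results] We prove the deterministic lemmas used in Section \ref{secHigh}.
\end{description}

\section{Preliminaries}\label{secPre}
We write $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$. Let $Q_r(x)=\{y\in\ZZ^d\colon\|y-x\|_\infty\leq r\}$ and $Q_r=Q_r(0)$. Diameters are taken in $\|\cdot\|_\infty$, and $T_U$ is the exit time from $U$. The constants $c,C$ may change from line to line.

\subsection{Profiles}
We call $J\colon(0,\infty)\to[0,\infty)$ a \emph{profile} if $\sqrt\lambda\,J(\lambda)$ is non-increasing and tends to $\infty$ as $\lambda\downarrow0$. A constant in front of a profile can be moved into its argument, because
\begin{align}\label{absorb}
J(c^2\lambda)\leq J(\lambda)/c\qquad\mbox{for }c\geq1.
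\end{align}
Define
$$h_J(t)=\inf_{\lambda>0}\{\lambda t+J(\lambda)\},\qquad J^\leftarrow(y)=\sup\{\lambda>0\colon J(\lambda)\geq y\}.$$
The function $h_J$ is concave and non-decreasing. Since $\lambda^{-1/2}\leq J(\lambda)<\infty$ for small $\lambda$, for large $t$ and $y$ we have
\begin{align}\label{prof}
t^{1/3}\leq h_J(t)=o(t),\qquad y^{-2}\leq J^\leftarrow(y)=o(1),\qquad c^{-2}J^\leftarrow(y)\leq J^\leftarrow(cy)\leq J^\leftarrow(y)\quad(c\geq1).
\end{align}
Replacing $J$ by $J(c\,\cdot)$ turns $h_J(t)$ into $h_J(t/c)$ and $J^\leftarrow$ into $J^\leftarrow/c$. So both change by a factor lying between $c$ and $1/c$.

\subsection{The cost of a site}
We can realize $b_0$ as the quantile function of its law evaluated at a uniform variable $Z$. Then $e^{-H(b_0)}\geq Z$ and $\{b_0\leq s\}=\{Z\leq e^{-H(s)}\}$. Hence, for $\eps\in(0,1)$ and $s>0$,
\begin{align}\label{site}
\bE\big[e^{(1-\eps)H(b_0)};\,b_0\leq s\big]\leq\eps^{-1}e^{-\eps H(s)}.
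\end{align}
In particular $\bE e^{(1-\eps)H(b_0)}\leq1/\eps$.

\subsection{Principal eigenvalue}
Let $\Pi f(x)=\sum_e\omega(x,e)f(x+e)$. For a finite set $U$, let $1-\lambda_\omega(U)$ be the spectral radius of the transition matrix restricted to $U$. For $\lambda\in(0,1)$, the Perron--Frobenius theory gives the following.
\begin{itemize}
\item $\lambda_\omega(U)\leq\lambda$ if and only if there is a non-zero $\phi\geq0$, vanishing outside $U$, with $\Pi\phi\geq(1-\lambda)\phi$. We call such $\phi$ a \emph{subsolution}.
\item If $W>0$ and $\Pi W\leq(1-\lambda)W$ on $U$, then $\lambda_\omega(U)\geq\lambda$.
\end{itemize}
Since $\Pi$ is not self-adjoint, a lower bound on $\lambda_\omega(U)$ does not directly control survival in $U$ for a finite time. We therefore say that $U$ is \emph{$\lambda$-clear} if
$$\max_{x\in U}E^x_\omega\big[(1-\lambda)^{-T_U}\big]\leq\lambda^{-1}\exp(\lambda^{1/4}\diam U).$$
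This property depends only on the environment in $U$, and it implies
\begin{align}\label{clear}
P^x_\omega(T_U>t)\leq\lambda^{-1}\exp(\lambda^{1/4}\diam U-\lambda t).
\end{align}

\subsection{Regeneration times}
Call $n\geq1$ a regeneration time if $Y_j<Y_n\leq Y_k$ whenever $j<n\leq k$. Let $\tau_1<\tau_2<\ldots$ be these times and let $\tau_0=0$. For $k\geq1$, the $k$-th \emph{block} consists of the path on $[\tau_k,\tau_{k+1}]$ and the environment in the slab $\{Y_{\tau_k}\leq x_1<Y_{\tau_{k+1}}\}$, both seen from $X_{\tau_k}$. Block $0$ consists of the path on $[0,\tau_1]$ and the environment in $\{x_1<Y_{\tau_1}\}$.

As $b_0>0$ a.s., Kalikow's condition holds in direction $e_1$ (see \cite{SZ99}). We use the following consequences of it. The first two are from \cite{SZ99}, and the third is condition (T) of \cite{Szn01}.
\begin{itemize}
\item[(R1)] All $\tau_k$ are a.s. finite, and $\P'=\P(\,\cdot\mid Y_k\geq0\mbox{ for all }k)$ is well defined. The blocks are independent under $\P$. Those with $k\geq1$ are distributed as block $0$, restricted to $\{x_1\geq0\}$, is under $\P'$.
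\item[(R2)] $\E'\tau_1<\infty$, and $Y_n/n\to v=\E'Y_{\tau_1}/\E'\tau_1>0$ a.s.
\item[(R3)] $\E\exp(c\max_{k\leq\tau_1}\|X_k\|_\infty)<\infty$ for some $c>0$.
\end{itemize}

\subsection{From traps to slowdown}
The link between slowdown, the tail of $\tau_1$ and small principal eigenvalues goes back to Sznitman \cite{Szn00,Szn01}. We need a form of it which keeps the constants. For a profile $J$ consider the following two conditions.
\begin{itemize}
\item[L$(J)$:] There is $R$ such that, for all small $\lambda$,
$$\bP\big(\lambda_\omega(Q_{R/\sqrt\lambda})\leq\lambda\big)\geq e^{-J(\lambda)}.$$
\item[U$(J)$:] For all small $\lambda$ and all integers $m\geq1$,
$$\bP(\mbox{some subset of $Q_m$ is not $\lambda$-clear})\leq|Q_m|\,e^{-J(\lambda)}.$$
\end{itemize}

\begin{prop}\label{transfer}
Let $J$ be a profile and consider, as $n\to\infty$, the quotients
\begin{align}\label{quot}
\frac{-\log\P(Y_n\leq un)}{h_J(t_n)},\qquad\frac{-\log P^0_\omega(Y_n\leq un)}{t_nJ^\leftarrow(d\log n)},\qquad\frac{-\log\P(\tau_1>n)}{h_J(n)}.
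\end{align}
\begin{itemize}
\item[(i)] If {\rm L}$(J)$ holds, then their upper limits are at most $1$.
\item[(ii)] If {\rm U}$(J)$ holds, then their lower limits are at least $1$.
\end{itemize}
For the second quotient, both statements hold $\bP$-a.s.
\end{prop}
The proof is given in Sections \ref{secLower} and \ref{secUpper}. If L$(J(\cdot/c))$ and U$(J(c\,\cdot))$ hold for some $c>1$, it follows that the three quotients are $\asymp1$. If they hold for every $c>1$, then the quotients tend to $1$.

\section{Dimension one}\label{secOne}
For $\alpha>0$ and $\theta\in[0,\pi/2]$ let
$$\Psi_\alpha(\theta)=\inf\Big\{\frac{H(\beta)}{\alpha-\beta\sin2\theta}\colon\ \beta>0,\ \beta\sin2\theta<\alpha\Big\}.$$

\begin{thm}\label{thm1}
Let $d=1$ and assume \eqref{cone} and \eqref{noatom}. Then
$$J(\lambda)=\int_0^{\pi/2}\Psi_{\sqrt{2\lambda}}(\theta)\,\dd\theta$$
is a profile, \eqref{annealed} and \eqref{quenched} hold, and $-\log\P(\tau_1>n)\sim h_J(n)$.
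\end{thm}

\begin{remark}\label{remRV}
Suppose that $H$ is regularly varying at $0$ with index $-\gamma\leq0$. Substitute $\beta=\alpha s$ and use monotonicity of $H$ and the uniform convergence theorem \cite[Theorem 1.2.1]{BGT87}. For $\theta\in(0,\pi/2)$ this gives
$$\frac{\alpha\Psi_\alpha(\theta)}{H(\alpha)}\to\inf_{0<s<1/\sin2\theta}\frac{s^{-\gamma}}{1-s\sin2\theta}=\frac{(1+\gamma)^{1+\gamma}}{\gamma^\gamma}\sin^\gamma2\theta\qquad(\alpha\downarrow0),$$
where $0^0=1$. The left hand side is at most $2H(\alpha/2)/H(\alpha)$. By dominated convergence,
\begin{align}\label{chi1}
J(\lambda)\sim c_\gamma\frac{H(\sqrt\lambda)}{\sqrt\lambda},\qquad c_\gamma=\frac{(1+\gamma)^{1+\gamma}}{2^{(1+\gamma)/2}\gamma^\gamma}\int_0^{\pi/2}\sin^\gamma\theta\,\dd\theta.
\end{align}
Formally taking $\gamma=0$ and $H\equiv|\log p|$ turns \eqref{annealed} and \eqref{quenched} into \eqref{PPZ}.
\end{remark}

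\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\alpha=\sqrt{2\lambda}$. The function $\Psi_\alpha$ is symmetric about $\pi/4$, non-decreasing on $[0,\pi/4]$ and bounded by $2H(\alpha/2)/\alpha$. On $[\pi/12,5\pi/12]$ only values $\beta<2\alpha$ enter the infimum, so
\begin{align}\label{Jlow}
J(\lambda)\geq H(2\alpha)/\alpha.
\end{align}
The substitution $\beta=\alpha s$ shows that $\alpha\Psi_\alpha(\theta)$ is non-increasing in $\alpha$. Thus $J$ is a profile.

We describe solutions of $\Pi\phi=(1-\lambda)\phi$ by their Pr\"ufer angle. With $w_x=(\phi(x-1)-\phi(x))/\alpha$, the equation at $x$ reads
\begin{align}\label{rec}
w_{x+1}=\frac{1-b_x}{1+b_x}\,w_x+\frac{\alpha\phi(x)}{1+b_x},\qquad\phi(x+1)=\phi(x)-\alpha w_{x+1}.
\end{align}
Let $\theta_x=\arg(\phi(x)+iw_x)$. If $\theta_x\in[0,\pi/2)$, then $\theta_{x+1}=\Theta(\theta_x,b_x)\in(0,\pi)$, where
$$\cot\Theta(\theta,b)=\frac{1+b}{(1-b)\tan\theta+\alpha}-\alpha.$$
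In particular $\Theta$ is decreasing in $b$. For fixed $K$ and $b_x\leq K\alpha$, \eqref{rec} changes $(\phi,w)$ by $(-\alpha w,\ \alpha\phi-2b_xw)$, up to an error $O(\alpha^2|(\phi,w)|)$. Therefore
\begin{align}\label{angle}
\Theta(\theta,b)=\theta+\alpha-b\sin2\theta+O(\alpha^2),\qquad\mbox{uniformly in }\theta\in[0,\pi/2),\ b\in[0,K\alpha].
\end{align}
It follows that $\Theta(\theta,b)\leq\Theta(\theta,0)\leq\theta+2\alpha$ for all $b$. Here and below $\lambda$ is small. We now check the two conditions of Proposition \ref{transfer} for every $c>1$.

\emph{Condition {\rm U}$(J(c\,\cdot))$.}
Fix a small $\delta>0$. Solve \eqref{rec} on $[-m,m]$, starting from $\phi(-m-1)=\phi(-m)=1$, so that $\theta_{-m}=0$. Suppose first that $\theta_x\leq\pi/2-\delta$ for all $x\leq m+1$. Then $\phi>0$ on $[-m-1,m+1]$ and
$$1\leq\phi(x-1)/\phi(x)=1+\alpha\tan\theta_x\leq1+\alpha\cot\delta.$$
The process $(1-\lambda)^{-k}\phi(X_k)$ is a martingale until the walk leaves $Q_m$. By Fatou's lemma,
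$$E^x_\omega(1-\lambda)^{-T_U}\leq(1+\alpha\cot\delta)^{\diam U+1}\qquad\mbox{for }x\in U\subset Q_m.$$
Hence every subset of $Q_m$ is $\lambda$-clear.

In the opposite case, let $z+1$ be the first site with $\theta_{z+1}>\pi/2-\delta$. Let $[y,z]$ be the longest interval ending at $z$ on which $\theta_x\geq\delta$. Then $\theta_y\leq\delta+2\alpha\leq2\delta$. Put $K=4/\sin2\delta$ and call $x$ \emph{weak} if $b_x\leq K\alpha$. By \eqref{angle} and monotonicity in $b$, the angle drops by at least $2\alpha$ at every site of $[y,z]$ which is not weak. It never grows by more than $2\alpha$, and $\theta_{z+1}>\theta_y$. So at least half of the sites of $[y,z]$ are weak.

Let $\alpha'=(1+\delta)\alpha$, and suppose that $x\in[y,z]$ and $\theta_{x+1}>\theta_x$. Then $x$ is weak, and \eqref{angle} gives
$$0<\theta_{x+1}-\theta_x\leq\alpha'-b_x\sin2\theta\qquad\mbox{for all }\theta\in[\theta_x,\theta_{x+1}].$$
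By the definition of $\Psi$, this implies $H(b_x)\geq\int_{\theta_x}^{\theta_{x+1}}\Psi_{\alpha'}$. The upward steps cover $[2\delta,\pi/2-2\delta]$, and $\Psi_{\alpha'}$ is symmetric and unimodal. Consequently
$$\sum_{x\in[y,z]\ \mathrm{weak}}H(b_x)\geq\Big(1-\frac{8\delta}\pi\Big)J\big((1+\delta)^2\lambda\big)=:I.$$
Let $Z_x=4e^{(1-\delta)H(b_x)}$ if $x$ is weak and $Z_x=1/4$ otherwise. We have shown that $\prod_{x=y}^zZ_x\geq e^{(1-\delta)I}$. By \eqref{site} and \eqref{noatom},
$$\bE Z_0\leq1/4+4\delta^{-1}e^{-\delta H(K\alpha)}\leq1/2.$$
We apply the Markov inequality and sum over $y$ and over the length of the interval. This shows that the second case has probability at most $|Q_m|e^{-(1-\delta)I}$. By \eqref{absorb}, $(1-\delta)I\geq J(c\lambda)$ if $\delta$ is small enough.

\emph{Condition {\rm L}$(J(\cdot/c))$.}
We steer the angle along a deterministic path, using a threshold for $b_x$ which depends on the current state. This technique is used for perpetuities with thin tails in \cite[Section 5]{Kol18}, and with a constant threshold in \cite{GG96}.

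Fix a small $\eps>0$ with $\sin2\eps\leq1/8$, and put $\alpha'=(1-\eps)\alpha$ and $K=1/\sin2\eps$. Split $[\eps,\pi/2-\eps]$ into intervals $I_i$ of a fixed length $\ell\leq\eps/(8K)$. Let $\varphi_i$ minimize $\Psi_{\alpha'}$ over the closure of $I_i$. Choose $a_i>0$ such that
$$s_i:=\alpha'-a_i\sin2\varphi_i>0\qquad\mbox{and}\qquad H(a_i)\leq(1+\eps)s_i\Psi_{\alpha'}(\varphi_i).$$
Note that $a_i\leq K\alpha$. Start from $\phi(0)=\phi(1)=1$ and solve \eqref{rec} with $\beta_x$ in place of $b_x$. Here $\beta_x=a_i$ if $\theta_x\in I_i$, and $\beta_x=2\alpha$ if $\theta_x\notin[\eps,\pi/2-\eps]$. Stop at the first $z$ with $\theta_{z+1}\geq\pi/2$.

By \eqref{angle}, the angle grows at each step by at least $s_i+\eps\alpha/2$ on $I_i$, and by at least $\alpha/2$ on the two end intervals. Hence $z=O(1/\alpha)$. The number of steps made from $I_i$ is at most $1+\ell/s_i\leq(1+\eps)\ell/s_i$, because $s_i\leq\alpha$. Therefore
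$$\sum_{x=1}^zH(\beta_x)\leq(1+\eps)^2J\big((1-\eps)^2\lambda\big)+\Big(\frac{4\eps}\alpha+2\Big)H(2\alpha).$$
By \eqref{Jlow} and \eqref{absorb}, the right hand side is at most $J(\lambda/c)$ if $\eps$ is small enough. So the event $\{b_x\leq\beta_x,\ 1\leq x\leq z\}$ has probability at least $e^{-J(\lambda/c)}$.

The function $\phi$ is non-increasing on $[0,z+1]$ and positive on $[0,z]$, and $\phi(z+1)\leq0$. On the above event, $\Pi\phi\geq(1-\lambda)\phi$ on $[1,z]$. Now put $\phi(x)=\cos\alpha x$ for $-\pi/(2\alpha)\leq x\leq0$, and $\phi=0$ outside $[-\pi/(2\alpha),z]$. At sites $x\leq0$ we have $\phi(x+1)\geq\phi(x-1)$ and $b_x\geq0$, so $\Pi\phi\geq\phi\cos\alpha\geq(1-\lambda)\phi$. Thus $\phi$ is a subsolution supported in $Q_{R/\sqrt\lambda}$, with $R=R(\eps)$.
\end{proof}

\section{Arbitrary dimension}\label{secHigh}
The function
$$J_d(\lambda)=\lambda^{-d/2}H(\sqrt\lambda)$$
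is a profile by \eqref{noatom}. It always gives the correct order.

\begin{thm}\label{thmOrder}
Let $d\geq1$ and assume \eqref{cone} and \eqref{noatom}. Then the three quotients in \eqref{quot}, with $J=J_d$, are $\asymp1$ (the second one $\bP$-a.s.). In particular
$$-\log\P(Y_n\leq un)\asymp\inf_{L>0}\Big\{\frac n{L^2}+L^dH(1/L)\Big\}.$$
\end{thm}

Call $\phi\in C^\infty(\RR^d)$ \emph{admissible} if it is positive somewhere, the set $\{\phi\geq0\}$ is compact, and $\frac1{2d}\Delta\phi+\phi>0$ on this set. An example is $\phi_0(\xi)=e^{-|\xi|^2/2}-e^{-d}/2$. For $\gamma\geq0$ define, with $0^0=1$,
\begin{align}\label{chi}
\chi_{d,\gamma}=\inf_{\phi\ \mathrm{admissible}}\ \int_{\{\phi\geq0,\ \partial_1\phi\leq0\}}\bigg(\frac{|\partial_1\phi|}{\frac1{2d}\Delta\phi+\phi}\bigg)^\gamma\dd\xi.
\end{align}
The reciprocal of the fraction is the largest drift for which $\phi$ remains a subsolution at $\xi$. Where $\partial_1\phi>0$ every non-negative drift is allowed, so such points cost nothing.

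\begin{thm}\label{thmExact}
Let $d\geq1$ and assume \eqref{cone}, \eqref{noatom} and \eqref{axial}. Suppose that $H$ is regularly varying at $0$ with index $-\gamma\leq0$. Then $\chi_{d,\gamma}\in(0,\infty)$. Moreover, \eqref{annealed} and \eqref{quenched} hold with $J=\chi_{d,\gamma}J_d$, and $-\log\P(\tau_1>n)\sim h_J(n)$.
\end{thm}
Comparison with \eqref{chi1} shows that $\chi_{1,\gamma}=c_\gamma$.

We write $\lambda=L^{-2}$, put $K=56$, and call a site \emph{slow} if $b_x\leq K/L$. Let $c_0=1/(4C_0)\leq1/2$ and
$$W(x)=2e^{-x_1/L}\sum_{j=1}^d\cosh(c_0x_j/L).$$
The next three lemmas are deterministic, and we prove them in Section \ref{secProofs}. The first one says that a small set of slow sites cannot trap the walk.

\begin{lemma}\label{barrier}
There are $\eta>0$ and $L_0$, depending only on $d$ and $C_0$, with the following property. If $L\geq L_0$ and $A\subset\ZZ^d$ has at most $\eta L^d$ elements, then there is a function $\widetilde W$ with $W\leq\widetilde W\leq2W$ such that
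\begin{align*}
\Pi\widetilde W&\leq(1+10\lambda)\widetilde W\qquad\mbox{everywhere},\\
\Pi\widetilde W&\leq(1-2\lambda)\widetilde W\qquad\ \mbox{on $A$ and at all sites which are not slow}.
\end{align*}
In particular, $\lambda_\omega(U)\geq2\lambda$ if $U$ contains at most $\eta L^d$ slow sites.
\end{lemma}

The second lemma reduces clearness of a set of any size to a condition on cubes of side $O(L)$.

\begin{lemma}\label{local}
For all $N\geq\eta$ and $\eps\in(0,1)$ there is $R$ such that the following holds for $L\geq L_0$. Let $U$ be finite. Suppose that, for every $x\in U$, the cube $Q_{RL}(x)$ contains at most $NL^d$ slow sites and $\lambda_\omega(Q_{RL}(x))>(1+\eps)\lambda$. Then
$$\max_{x\in U}E^x_\omega(1-\lambda)^{-T_U}\leq\exp\Big(R+\frac{\diam U+1}L\Big).$$
In particular, $U$ is $\lambda$-clear if $L$ exceeds a constant depending only on $R$.
\end{lemma}

The third lemma identifies the least cost of a trap.

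\begin{lemma}\label{cost}
Let $H$ be as in Theorem \ref{thmExact} and let $R>0$. Then
$$\liminf_{L\to\infty}\ \inf\bigg\{\frac1{L^dH(1/L)}\sum_{x\in Q_{RL+1}}H(b_x)\colon\ \lambda_\omega(Q_{RL})\leq L^{-2}\bigg\}\geq\chi_{d,\gamma},$$
where the infimum is over axial environments with all $b_x>0$.
\end{lemma}

We will also use the union bound
\begin{align}\label{many}
\bP\big(Q_{RL}\mbox{ contains more than }NL^d\mbox{ slow sites}\big)\leq2^{|Q_{RL}|}e^{-NL^dH(K/L)}=e^{-(N-o(1))L^dH(K/L)}.
\end{align}
The last step relies on $H(0+)=\infty$. In the absence of neutral sites, any entropy of order $L^d$ is negligible.

\begin{proof}[Proof of Theorem~\ref{thmOrder}]
Apply Lemma \ref{local} with $N=\eta$ and $\eps=1/2$. By Lemma \ref{barrier}, its assumption on eigenvalues follows from its assumption on slow sites. By \eqref{many}, the probability in condition U is then at most
$$|Q_m|\exp\big(-\tfrac12\eta L^dH(K/L)\big)\leq|Q_m|e^{-J_d(c\lambda)},$$
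provided that $c\geq K^2$ and $c^{-d/2}\leq\eta/2$.

For the other condition let $f(x)=\phi_0(x/L)$. By \eqref{cone} and Taylor's formula, uniformly on $\{f>0\}$,
$$L^2\big(\Pi f-(1-\lambda)f\big)(x)=\big(\tfrac1{2d}\Delta\phi_0+\phi_0\big)(x/L)+O(Lb_x)+o(1).$$
Hence there is $\delta>0$ such that $f_+$ is a subsolution whenever $b_x\leq\delta/L$ on $\{f>0\}$. This event has probability at least $\exp(-CL^dH(\delta/L))$, which is at least $e^{-J_d(\lambda/c)}$ for large $c$. Proposition \ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExact}]
Write $\chi=\chi_{d,\gamma}$. It is finite because $\phi_0$ is admissible.

\emph{Condition {\rm L}$(J(\cdot/c))$.}
Let $\phi$ be admissible and let $\delta\in(0,1)$. On the compact set $A_\delta=\{\phi\geq0,\ \partial_1\phi\leq\delta\}$ consider the positive continuous function
$$\beta=(1-\delta)\frac{\frac1{2d}\Delta\phi+\phi}{(\partial_1\phi)_-+\delta}.$$
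For $f(x)=\phi(x/L)$, \eqref{axial} gives, uniformly on $\{f>0\}$,
$$L^2\big(\Pi f-(1-\lambda)f\big)(x)=\big(\tfrac1{2d}\Delta\phi+\phi\big)(x/L)+Lb_x\big(\partial_1\phi(x/L)+o(1)\big)+o(1).$$
For large $L$ this is positive if $x/L\notin A_\delta$, whatever the value of $b_x$. It is also positive if $x/L\in A_\delta$ and $Lb_x\leq\beta(x/L)$. So $f_+$ is a subsolution on an event of probability
$$\exp\Big(-\sum_{x/L\in A_\delta}H\big(\beta(x/L)/L\big)\Big)\geq\exp\Big(-\Big(\int_{A_\delta}\beta^{-\gamma}\dd\xi+o(1)\Big)J_d(\lambda)\Big).$$
Here we used the uniform convergence theorem and compactness of $A_\delta$. As $\delta\downarrow0$, the integral tends to the integral in \eqref{chi}.

By Lemma \ref{barrier}, on this event the support of $f_+$ contains more than $\eta L^d$ slow sites. Comparison with \eqref{many} yields $\chi\geq\eta K^{-\gamma}>0$. We may now take $\phi$ nearly optimal and use \eqref{absorb} to obtain L$(J(\cdot/c))$ for every $c>1$.

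\emph{Condition {\rm U}$(J(c\,\cdot))$.}
Fix $\eps\in(0,1)$ and $N\geq\eta$ with $NK^{-\gamma}>2\chi$. Take $R$ from Lemma \ref{local}. For small $\lambda$, the probability in \eqref{many} is at most $e^{-2J(\lambda)}$. Next we apply Lemma \ref{cost} with $L/\sqrt{1+\eps}$ and $R\sqrt{1+\eps}$ in place of $L$ and $R$. Together with \eqref{site} and the Markov inequality, it gives
\begin{align*}
\bP\big(\lambda_\omega(Q_{RL})\leq(1+\eps)\lambda\big)&\leq\bP\Big(\sum_{x\in Q_{RL+1}}H(b_x)\geq(1-\eps)J((1+\eps)\lambda)\Big)\\
&\leq\eps^{-|Q_{RL+1}|}\exp\big(-(1-\eps)^2J((1+\eps)\lambda)\big).
\end{align*}
Since $L^d=o(J(\lambda))$, the sum of the two probabilities is at most $e^{-J(c\lambda)}$ if $\eps$ is small enough. Lemma \ref{local} and a union bound over $x\in Q_m$ give U$(J(c\,\cdot))$. The theorem follows from Proposition \ref{transfer}.
\end{proof}

\section{Lower bound}\label{secLower}
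In this section we assume L$(J)$ and bound the slowdown probabilities from below. We write $h=h_J$.

\begin{proof}[Proof of Proposition~\ref{transfer} (i)]
Let $r=\lceil R/\sqrt\lambda\rceil$, so that $r=o(J(\lambda))$ as $\lambda\downarrow0$. Call $Q_r(z)$ a \emph{trap} if $\lambda_\omega(Q_r(z))\leq\lambda$. In that case let $y$ be a maximum point of a subsolution $\phi$. Then, for all integers $s\geq0$,
$$P^y_\omega(T_{Q_r(z)}>s)\geq E^y_\omega[\phi(X_s);\,T_{Q_r(z)}>s]/\phi(y)\geq(1-\lambda)^s.$$
By ellipticity the walk can be sent to $y$ along a shortest path. So for integers $\ell\geq r$ and $x\in Q_\ell(z)$,
\begin{align}\label{stay}
P^x_\omega\big(X_k\in Q_\ell(z)\mbox{ for all }k\leq s\big)\geq\kappa^{2d\ell}(1-\lambda)^s.
\end{align}
Fix a small $\eps>0$.

\emph{Annealed bound.} Choose $\lambda$ with $\lambda t_n+J(\lambda)\leq h(t_n)+1$. Then $\lambda\to0$, and $r=o(h(t_n))=o(n)$. Let $S$ be the first time when $Y$ equals $k=\lfloor(u-\eps)n\rfloor$. By (R2), $S\geq(u-2\eps)n/v$ with probability at least $1/2$ for large $n$. The environment in $\{x_1\geq k\}$ is independent of the path up to time $S$. Hence $Q_r(X_S+re_1)$ is a trap with conditional probability at least $e^{-J(\lambda)}$. As $k+2r\leq un$, \eqref{stay} with $\ell=r$ gives
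$$\P(Y_n\leq un)\geq\tfrac12e^{-J(\lambda)}\kappa^{2dr}(1-\lambda)^{t_n+2\eps n/v+1}\geq e^{-(1+C\eps)h(t_n)}.$$

\emph{Regeneration time.} If the walk visits $0$ at some time not smaller than $n$, then $\tau_1>n$. We require that $Q_r$ be a trap, keep the walk in it for $n$ steps, and then send it back to $0$. This gives $\P(\tau_1>n)\geq e^{-J(\lambda)}\kappa^{3dr}(1-\lambda)^n$. Now choose $\lambda$ with $\lambda n+J(\lambda)\leq h(n)+1$.

\emph{Quenched bound.} Let $\lambda=(1+\eps)J^\leftarrow((1-2\eps)d\log n)$ and $\ell=\lceil n^{1-\eps}\rceil$. Then $e^{-J(\lambda)}\geq n^{-(1-2\eps)d}$ and $r=o(\log n)$. A cube of radius $\ell$ contains at least $(\ell/\log n)^d$ disjoint cubes of radius $r$. So it contains no trap with probability at most $\exp(-n^{\eps d}/(\log n)^d)$. By the Borel--Cantelli lemma, $\bP$-a.s. for large $n$, every $Q_\ell(x)$ with $x\in Q_n$ contains a trap.

Let $k=\lfloor(u-\eps)n/v\rfloor$. Then $X_k\in Q_n$. By (R2), for $\bP$-a.e. $\omega$ we have $P^0_\omega(Y_k\leq(u-\eps/2)n)\to1$. The Markov property at time $k$ and \eqref{stay} give
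$$P^0_\omega(Y_n\leq un)\geq\tfrac12\kappa^{2d\ell}(1-\lambda)^{n-k}.$$
By \eqref{prof}, $\ell=o(\lambda n)$ and $\lambda\leq(1+C\eps)J^\leftarrow(d\log n)$. It remains to let $\eps\downarrow0$.
\end{proof}

\section{Upper bound}\label{secUpper}
Now we assume U$(J)$ and again write $h=h_J$. Both the annealed and the quenched bound follow from one truncation argument, applied with two different truncations.

\begin{lemma}\label{trunc}
For each $n$, let $A_0$ be an event determined by block $0$, and let $A_k$ be the same event for block $k$. Let $a_n>0$ tend to $0$. Suppose that there is an integrable function $g$, not depending on $n$, such that
\begin{align}\label{dom}
e^{a_nt}\,\P(\tau_1>t,\ A_0)\leq g(t)\qquad\mbox{for all }t\geq0\mbox{ and all large }n.
\end{align}
Then, for every $\eps>0$ and large $n$,
$$\P\big(\{Y_n\leq un\}\cap A_0\cap\ldots\cap A_n\big)\leq3e^{-(1-\eps)a_nt_n}.$$
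\end{lemma}
\begin{proof}
Take $u'\in(u,v)$ and $N=\lceil u'n/\E'Y_{\tau_1}\rceil\leq n$. The increments of $Y$ over blocks are positive, so $\P(Y_{\tau_{N+1}}\leq un)\leq e^{-cn}$ by Cram\'er's bound. Outside this event, $Y_n\leq un$ implies $\tau_{N+1}>n$. Since $\P'\leq C\P$, \eqref{dom} and the reverse Fatou lemma give
$$\E'[e^{a_n\tau_1};A_0]\leq1+a_n\int_0^\infty e^{a_nt}\,\P'(\tau_1>t,\ A_0)\,\dd t\leq1+a_n(\E'\tau_1+o(1)).$$
Similarly $\E[e^{a_n\tau_1};A_0]\leq2$. By (R1), (R2) and the Markov inequality,
$$\P\big(\{\tau_{N+1}>n\}\cap A_0\cap\ldots\cap A_N\big)\leq2\exp\big(-a_nn(1-u'/v-o(1))\big).$$
We conclude by taking $u'$ close to $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer} (ii)]
Fix a small $\eps>0$.

\emph{Regeneration time.} By (R3) there is $B$ such that, with $m=\lceil Bh(t)\rceil$,
$$\P(\tau_1>t)\leq Ce^{-h(t)}+\P(T_{Q_m}>t).$$
Fix $\lambda_0$ so small that $3B\lambda_0^{1/4}\leq\eps$ and that U$(J)$ applies to all $\lambda\leq\lambda_0$. Put $\lambda_j=(1-\eps)^j\lambda_0$, and let $j_0$ be the first index with $\lambda_{j_0}\leq1/t$. We split according to the first $j\leq j_0$ for which $Q_m$ is $\lambda_j$-clear. By \eqref{clear} and U$(J)$, for large $t$,
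$$\P(T_{Q_m}>t)\leq\lambda_0^{-1}e^{\eps h(t)-\lambda_0t}+|Q_m|\sum_{j=1}^{j_0}\lambda_j^{-1}e^{\eps h(t)-\lambda_jt-J(\lambda_{j-1})}+|Q_m|e^{-J(\lambda_{j_0})}.$$
We have $\lambda_jt+J(\lambda_{j-1})\geq(1-\eps)h(t)$ and $J(\lambda_{j_0})\geq h(t)-1$. As $h(t)=o(t)$, the right hand side is at most $t^Ce^{-(1-2\eps)h(t)}$. Since $h(t)\geq t^{1/3}$ for large $t$ and $\eps$ is arbitrary, we obtain, for every $\eps>0$,
\begin{align}\label{tautail}
\P(\tau_1>t)\leq C_\eps e^{-(1-\eps)h(t)},\qquad t\geq0.
\end{align}

\emph{Annealed bound.} Take $A_0=\{\tau_1\leq t_n\}$ and $a_n=(1-2\eps)h(t_n)/t_n$. By concavity, $a_nt\leq(1-2\eps)h(t)$ for $t\leq t_n$. So \eqref{dom} holds with $g=C_\eps e^{-\eps h}$. Lemma \ref{trunc} and \eqref{tautail} give
$$\P(Y_n\leq un)\leq Cne^{-(1-\eps)h(t_n)}+3e^{-(1-3\eps)h(t_n)}.$$

\emph{Quenched bound.} For $2^{j-1}<n\leq2^j$ put $\lambda=(1-\eps)J^\leftarrow((1+\eps)d\log2^j)$. Let $U_k$ be the smallest box (product of intervals) containing $\{X_i\colon\tau_k\leq i<\tau_{k+1}\}$. This box lies in the slab of block $k$. Hence the event
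$$A_k=\{U_k\mbox{ is $\lambda$-clear}\}$$
is determined by that block. We sum over the possible values $U\ni0$ of $U_0$, and use (R3) and \eqref{clear}:
$$\P(\tau_1>t,\ A_0)\leq\sum_U\min\big\{Ce^{-c\diam U},\ \lambda^{-1}e^{\lambda^{1/4}\diam U-\lambda t}\big\}\leq C\lambda^{-1}e^{-(1-\eps)\lambda t}.$$
In the last step we used $\min\{a,b\}\leq a^\eps b^{1-\eps}$, the bound $\lambda^{1/4}\leq c\eps/2$, and the fact that the number of boxes of a given diameter grows polynomially. Put $a_n=(1-\eps)^2\lambda$. For $t\geq1/\lambda$, the same interpolation gives
$$e^{a_nt}\,\P(\tau_1>t,\ A_0)\leq Ct\,\P(\tau_1>t)^\eps.$$
For $t\leq1/\lambda$ the left hand side is at most $e\,\P(\tau_1>t)$. In view of \eqref{tautail}, condition \eqref{dom} holds.

By (R1) and (R3), there is an integer $B$ such that the walk leaves $Q_{Bn}$ by time $\tau_{n+1}$ with probability at most $e^{-n}$. Let $\Omega_j$ be the event that all subsets of $Q_{B2^j}$ are $\lambda$-clear. Lemma \ref{trunc} yields
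$$\bE\big[P^0_\omega(Y_n\leq un);\,\Omega_j\big]\leq e^{-n}+3e^{-(1-\eps)^3\lambda t_n}\leq4e^{-(1-\eps)^3\lambda t_n}.$$
Moreover, $\bP(\Omega_j^c)\leq C2^{-\eps dj}$ by U$(J)$. By the Markov inequality and the Borel--Cantelli lemma, $\bP$-a.s. for large $n$,
$$P^0_\omega(Y_n\leq un)\leq n^2e^{-(1-\eps)^3\lambda t_n}.$$
Finally, \eqref{prof} gives $\log n=o(\lambda n)$ and $\lambda\geq(1-C\eps)J^\leftarrow(d\log n)$. We let $\eps\downarrow0$.
\end{proof}

\section{Proofs of auxiliary results}\label{secProofs}
Let $\cL f(x)=\frac1{2d}\sum_e(f(x+e)-f(x))$ and let $q_t$ be the kernel of $e^{t\cL}$. Writing $\nabla$ for a nearest neighbour difference, we have the standard bounds (cf. \cite[Chapter 2]{LL10})
\begin{align}\label{heat}
\|q_t\|_\infty\leq Ct^{-d/2},\quad\|\nabla q_t\|_\infty\leq Ct^{-(d+1)/2},\quad\|\nabla q_t\|_1\leq Ct^{-1/2},\quad\|\nabla\nabla q_t\|_1\leq Ct^{-1}.
\end{align}
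We will use the resolvent $\cG=(1-L^2\cL)^{-1}=\int_0^\infty e^{-s}e^{sL^2\cL}\,\dd s$.

\begin{proof}[Proof of Lemma~\ref{barrier}]
The function $W$ is the sum of the exponentials $e^{-a\cdot x/L}$ with $a=e_1\pm c_0e_j$. By \eqref{cone}, each such $a$ satisfies $\sum_e\omega(x,e)\,a\cdot e\geq b_x/2$. Since $e^{-t}\leq1-t+t^2$ for $|t|\leq1$, for $L\geq2$ we get
\begin{align}\label{PiW}
\Pi W\leq\Big(1-\frac{b_x}{2L}+4\lambda\Big)W.
\end{align}
Let $V=\cG1_A\geq0$, so that $\cL V=\lambda(V-1_A)$. By \eqref{heat},
$$\|V\|_\infty+L\|\nabla V\|_\infty\leq C\int_0^\infty e^{-s}(1+s^{-1/2})\min\{1,\eta s^{-d/2}\}\,\dd s=:\varrho,$$
and $\varrho\to0$ as $\eta\to0$. Put $\widetilde W=(1+14V)W$. By \eqref{cone},
$$\omega(x,e)W(x+e)/W(x)=\tfrac1{2d}+O(b_x+1/L).$$
Therefore
$$\Pi\widetilde W=(1+14V)\Pi W+14W\Big[\cL V+O\Big(\varrho\Big(\frac{b_x}L+\lambda\Big)\Big)\Big].$$
Choose $\eta$ so small that $14\varrho\leq1$ and that the error term contributes at most $(b_x/(4L)+\lambda)W$. Then $W\leq\widetilde W\leq2W$, and \eqref{PiW} gives
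$$\Pi\widetilde W-\widetilde W\leq\Big(10\lambda-\frac{b_x}{4L}-14\lambda1_A\Big)W.$$
The right hand side is always at most $10\lambda\widetilde W$. If $x\in A$ or $b_x>56/L$, it is at most $-4\lambda W\leq-2\lambda\widetilde W$. For the last claim, take for $A$ the set of slow sites of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $I=\lceil N/\eta\rceil$ and $\sigma_i=(\eps/24)^i/(4d)$. Choose $R$ with $e^{-c_0R}\leq\sigma_I$. Let $\partial U$ be the outer boundary of $U$. Fix an integer $t$ and put
$$f(x)=E^x_\omega(1-\lambda)^{-(T_U\wedge t)}\quad\mbox{on }U\cup\partial U,\qquad f=0\quad\mbox{elsewhere}.$$
Then $f=1$ on $\partial U$. Since $f$ increases with $t$, we have $\Pi f\geq(1-\lambda)f$ on $U$. It is enough to prove that
\begin{align}\label{claim}
\max_xf(x)e^{x_1/L}\leq e^R\max_{x\in\partial U}e^{x_1/L},
\end{align}
because we can then let $t\to\infty$.

Suppose that \eqref{claim} fails. Then the maximum on the left is attained in $U$. We move the origin to a maximum point and divide $f$ by $f(0)$. Now $f(0)=1$, $f\leq e^{-x_1/L}$ everywhere, and $f\leq e^{-R}e^{-x_1/L}$ on $\partial U$. As $W(x)\geq e^{-x_1/L}e^{c_0\|x\|_\infty/L}$, it follows that
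\begin{align}\label{outside}
f\leq\sigma_IW\qquad\mbox{outside }U\cap Q_{RL}.
\end{align}
The sets
$$A_i=\{x\in Q_{RL}\colon x\mbox{ is slow and }\sigma_iW(x)<f(x)\leq\sigma_{i-1}W(x)\},\qquad1\leq i\leq I,$$
are disjoint, so one of them has at most $\eta L^d$ elements. Apply Lemma \ref{barrier} to this set $A_i$ and put
$$\phi=(f-\sigma_i\widetilde W)_+.$$
By \eqref{outside}, $\phi$ vanishes outside $U\cap Q_{RL}$. Since $\widetilde W(0)\leq4d$, we have $\phi(0)>0$.

Let $\phi(x)>0$. If $x\in A_i$ or $x$ is not slow, then at $x$
$$\Pi\phi\geq\Pi f-\sigma_i\Pi\widetilde W\geq(1-\lambda)\phi.$$
Otherwise $f>\sigma_{i-1}W\geq(12/\eps)\sigma_i\widetilde W$ at $x$. Then $\eps\phi\geq11\sigma_i\widetilde W$, and so
$$\Pi\phi\geq(1-\lambda)\phi-11\lambda\sigma_i\widetilde W\geq(1-(1+\eps)\lambda)\phi.$$
Thus $\lambda_\omega(Q_{RL})\leq(1+\eps)\lambda$, which contradicts the assumption.
\end{proof}

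For Lemma \ref{cost} we need to know that non-smooth subsolutions are not cheaper than admissible functions. We use the convention $\infty^0=1$.

\begin{lemma}\label{smooth}
Let $\mu\geq1$. Let $F\colon\RR^d\to[0,1]$ be measurable, compactly supported and not a.e. zero. Suppose that $\partial_1F\in L^1$ and that $\nu=\frac1{2d}\Delta F+\mu F$ is a non-negative measure. Let $g=(\partial_1F)_-$, and let $\nu_a$ be the density of the absolutely continuous part of $\nu$. Then
$$\chi_{d,\gamma}\leq\mu^{(d+\gamma)/2}\int_{\{g>0\}}(g/\nu_a)^\gamma\,\dd\xi.$$
\end{lemma}
\begin{proof}
Let $F_\rho$ and $\nu_\rho$ be the convolutions of $F$ and $\nu$ with a standard mollifier of radius $\rho<1$. Let $D$ be a ball containing the supports of all $F_\rho$. Fix $\eps\in(0,1)$. Let $w_0=C_1e^{-\xi_1}$, with $C_1$ such that $w_0\geq2$ on $D$. Put
$$C_2=1+\sup_Dw_0,\qquad C_3=1+(1+\mu)C_2.$$
For $\sigma>0$ consider the compact set $A=\{2\sigma\leq F_\rho\leq(C_2+C_3/\eps)\sigma\}$. Since $F_\rho\to F$ a.e.,
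$$\limsup_{\rho\to0}|A|\leq|\{0<F\leq(C_2+C_3/\eps)\sigma\}|,$$
and the right hand side tends to $0$ with $\sigma$. Choose $a\in C_c^\infty$ with $1_A\leq a\leq1$ and $\int a\leq|A|+\sigma$. Let $V=(1-\frac1{2d}\Delta)^{-1}a\geq0$. The kernel of this resolvent and its gradient are integrable. Hence we can fix $\sigma<\|F\|_\infty/C_2$ such that, for all small $\rho$, both $C_3V$ and $C_3|\nabla V|$ are at most $1$.

The function $w=w_0+C_3V$ is positive, and on $D$ it satisfies
$$2\leq w\leq C_2,\qquad\partial_1w\leq-1,\qquad\tfrac1{2d}\Delta w+\mu w\leq C_3-1-C_3a.$$
Put $\psi=F_\rho-\sigma w$. The set $\{\psi\geq0\}$ is a compact subset of $D$, and $\psi$ is positive somewhere if $\rho$ is small. At each point of this set either $a=1$, or the point lies outside $A$ and then $\eps\psi\geq C_3\sigma$. In both cases
\begin{align}\label{psi}
\tfrac1{2d}\Delta\psi+(\mu+\eps)\psi\geq\nu_\rho+\sigma,\qquad\partial_1\psi\geq\partial_1F_\rho+\sigma.
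\end{align}
Finally, let $\phi=e^{\eps\psi}-1$ and $\mu'=(1+\eps)(\mu+\eps)$. For $0\leq\psi\leq1$ we have $\eps\psi e^{\eps\psi}\leq(1+\eps)\phi$. So, on $\{\phi\geq0\}$,
$$\tfrac1{2d}\Delta\phi+\mu'\phi\geq\eps e^{\eps\psi}\Big(\nu_\rho+\sigma+\frac\eps{2d}|\nabla\psi|^2\Big)>0.$$
On $\{\phi\geq0,\ \partial_1\phi\leq0\}$, \eqref{psi} gives $\partial_1F_\rho\leq-\sigma$ and
$$\frac{|\partial_1\phi|}{\frac1{2d}\Delta\phi+\mu'\phi}\leq\min\bigg\{\frac{|\partial_1F_\rho|}{\nu_\rho+\sigma},\ \sqrt{\frac d{2\sigma\eps}}\bigg\}.$$
The function $\phi(\cdot/\sqrt{\mu'})$ is admissible. After a change of variables we obtain
$$\chi_{d,\gamma}\leq(\mu')^{(d+\gamma)/2}\int_{D\cap\{\partial_1F_\rho\leq-\sigma\}}\min\bigg\{\frac{|\partial_1F_\rho|}{\nu_\rho+\sigma},\ \sqrt{\frac d{2\sigma\eps}}\bigg\}^\gamma\dd\xi.$$
As $\rho\to0$, we have $\partial_1F_\rho\to\partial_1F$ and $\nu_\rho\to\nu_a$ a.e. The integrand is bounded. By the reverse Fatou lemma, the upper limit of the integral is at most $\int_{\{g>0\}}(g/\nu_a)^\gamma\,\dd\xi$. Now let $\eps\downarrow0$.
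\end{proof}

\begin{proof}[Proof of Lemma~\ref{cost}]
Take a sequence $L\to\infty$ and axial environments with $\lambda_\omega(Q_{RL})\leq\lambda=L^{-2}$, along which the normalized sum converges to a finite limit $S$. We have to show that $S\geq\chi_{d,\gamma}$. Write $\mathrm Df(x)=\frac12(f(x+e_1)-f(x-e_1))$, so that
$$\Pi f=f+\cL f+b_x\mathrm Df.$$

\emph{Step 1: a monotone subsolution.}
Let $r=\lfloor RL\rfloor$, and let $\phi$ be a subsolution supported in $Q_r$ with $\max\phi=1$. Put $\psi(x)=\max_{k\geq0}\phi(x+ke_1)$. We claim that $\Pi\psi\geq(1-\lambda)\psi$ everywhere. This is clear at points where $\psi=\phi$. Otherwise $\psi(x)=\phi(y)$ for some $y=x+ke_1$ with $k\geq1$. Then
$$\phi(y\pm e_1)\leq\psi(x)\leq\psi(x\pm e_1),\qquad\phi(y\pm e_j)\leq\psi(x\pm e_j)\quad(j\geq2).$$
By \eqref{axial}, $\Pi\psi(x)\geq\Pi\phi(y)\geq(1-\lambda)\psi(x)$, as claimed. Since $\mathrm D\psi\leq0$, we get $\cL\psi+\lambda\psi\geq b_x|\mathrm D\psi|$.

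The function $\psi$ does not depend on $x_1$ in the region $x_1\leq-r$, and we cut it off there. Fix $\eps\in(0,1)$ and let $\mu=1+\eps$. Put $f(x)=\zeta(x_1+r+1)\psi(x)$, where
$$\zeta(k)=1\quad(k\geq0),\qquad\zeta(k)=\cos(\eps k/L)\quad\Big(-\frac{\pi L}{2\eps}\leq k\leq0\Big),\qquad\zeta(k)=0\quad\mbox{otherwise}.$$
The function $\zeta$ is non-decreasing, and its second difference is at least $-\eps^2\lambda\zeta$. Considering the regions $x_1\geq-r$ and $x_1\leq-r-1$ separately, we find that
\begin{align}\label{key}
M:=L^2\cL f+\mu f\geq Lb_x\,G\geq0,\qquad\mbox{where }G:=L(\mathrm Df)_-,
\end{align}
and that $G$ vanishes outside $Q_{r+1}$.

\emph{Step 2: compactness.}
For a function $F$ on $\ZZ^d$ write $F_L(\xi)=F(\lfloor L\xi\rfloor)$. The functions $f_L$ and $M_L$ are supported in a fixed bounded set, and $0\leq f_L\leq1$. Also $\sum M=\mu\sum f\leq CL^d$. We have $f=\cG((1+\mu)f-M)$, and the function to which $\cG$ is applied has $\ell^1$ norm at most $CL^d$. By \eqref{heat} and $\min\{a,b\}\leq\sqrt{ab}$, we obtain $\|L\,\mathrm Df\|_1\leq CL^d$ and, for $y\in\ZZ^d$,
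$$\|f(\cdot+y)-f\|_1+L\|\mathrm Df(\cdot+y)-\mathrm Df\|_1\leq CL^d(|y|/L)^{1/2}.$$
By the Kolmogorov--Riesz theorem we may pass to a subsequence along which
$$f_L\to F\qquad\mbox{and}\qquad(L\,\mathrm Df)_L\to\partial_1F$$
in $L^1$ and a.e. Then $G_L\to g=(\partial_1F)_-$ a.e., and $M_L\,\dd\xi$ converges weakly to the non-negative measure $\nu=\frac1{2d}\Delta F+\mu F$.

The limit is not zero. Indeed, $M\geq0$ implies $e^{L^2\cL}f\geq e^{-\mu}f$. Evaluating this at a point where $f=1$ and using \eqref{heat}, we get $\int f_L\geq c>0$.

\emph{Step 3: lower semicontinuity of the cost.}
For $z>0$ put
$$\Lambda_L(z)=\inf_{\beta>0}\Big\{\frac{H(\beta/L)}{H(1/L)}+z\beta\Big\}\geq0,\qquad\Lambda(z)=\inf_{\beta>0}\{\beta^{-\gamma}+z\beta\}.$$
Since $H$ is monotone and regularly varying, $\Lambda_L\to\Lambda$ locally uniformly on $(0,\infty)$. Let $w\geq0$ be a continuous function on $\RR^d$. At every site with $w(x/L)G(x)>0$, \eqref{key} gives
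$$\frac{H(b_x)}{H(1/L)}\geq\Lambda_L\big(w(x/L)G(x)\big)-w(x/L)M(x).$$
All such sites lie in $Q_{r+1}$. We sum over them, divide by $L^d$ and apply Fatou's lemma:
\begin{align}\label{dual}
S\geq\int_{\{wg>0\}}\Lambda(wg)\,\dd\xi-\int w\,\dd\nu.
\end{align}
Every bounded Borel function $w\geq0$ is a $(\dd\xi+\nu)$-a.e. limit of uniformly bounded, non-negative continuous functions. So \eqref{dual} extends to all such $w$, again by Fatou's lemma.

Let $z_1,z_2,\ldots$ enumerate the positive rationals. We take $w=0$ on $\{g=0\}$ and on a Lebesgue null set carrying the singular part of $\nu$. At the other points we take for $w(\xi)$ the best of the values $0,z_1,\ldots,z_k$. On $\{g>0\}$ we have
$$\sup_{z>0}\{\Lambda(zg)-z\nu_a\}=(g/\nu_a)^\gamma.$$
Letting $k\to\infty$, monotone convergence yields $S\geq\int_{\{g>0\}}(g/\nu_a)^\gamma\,\dd\xi$. By Lemma \ref{smooth},
$$\chi_{d,\gamma}\leq(1+\eps)^{(d+\gamma)/2}S.$$
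As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
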